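# Reliable and efficient residual estimators for hp-discontinuous Galerkin methods on meshes with arbitrary faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided a posteriori error bounds for interior penalty discontinuous Galerkin (dG) methods with no assumption on the number, size or shape of the mesh faces. The upper bound holds in every dimension and topology and needs no auxiliary simplicial mesh. It has hp-weights, and its constant is independent of the polynomial degrees. The lower bound is independent of the faces and grows at most polynomially in the degree. It measures data oscillation on patches, and a counterexample shows that elementwise oscillation is not enough.

## 1. Known results and what is new

Cangiani, Dong and Georgoulis [3] bounded the energy error of the symmetric interior penalty method on star-shaped, locally quasi-uniform polytopic meshes with arbitrarily many small interior faces. Their estimator consists of the element residual and the jumps of the solution, the normal flux and the tangential gradient. To my knowledge, theirs is still the best result for such meshes. It has the following restrictions.

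* The **upper bound** needs $d\le3$, a simply connected domain, and boundary faces comparable in size to their elements. It assumes that a compatible shape-regular auxiliary simplicial mesh exists. Its constant depends on that mesh, on an overlap number measuring the complexity of the interfaces, on a global Helmholtz constant, and on the degree $p$.
* The **lower bound** for the flux and tangential jumps needs a bounded number of faces per element. Its constant blows up with the ratio $h_K/h_F$ of element size to face size. The authors observe numerically that the bound on the number of faces may be unnecessary, and leave the general case open.

Sharper results are known on more structured meshes. On simplicial meshes, Dong and Ern [5] and Chaumont-Frelet [4] obtain hp-bounds on domains of general topology; the estimators of [4] are efficient without a stabilisation term in the error. Tran [11] proves efficiency of the stabilisation for the biharmonic problem on polytopal meshes with a regular simplicial submesh, which excludes small faces. For planar meshes with one hanging node per edge, the hp-estimator of Houston, Schötzau and Wihler [7] weights the solution jumps by $p^3/h$, one power of $p$ more than the penalty.

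This paper proves the following.

1. **Theorem 1** removes all the restrictions listed for the upper bound of [3]. Elements may be curved and need not be star-shaped. The three squared residual terms of [3] are divided by $p^2$, $p$ and $p^2$, and interior solution jumps carry only the penalty weight $p^2/h$.
2. **Theorem 2** proves efficiency with no condition on the faces and no factor $h_K/h_F$. On star-shaped meshes it holds globally even when the jump term is dropped from the error.
3. **Proposition 3** shows that a face-independent lower bound is false with the elementwise oscillation of [3].

The main new tool is a rigidity lemma based on unique continuation (Section 6). It replaces bubble functions on mesh faces.

## 2. Setting and main results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\Gamma_D\subset\partial\Omega$ be closed with positive measure, and put $\Gamma_N=\partial\Omega\setminus\Gamma_D$. Given $f\in L^2(\Omega)$, $g_N\in L^2(\Gamma_N)$ and $g\in H^1(\partial\Omega)$, let $u\in H^1(\Omega)$ solve
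$$-\operatorname{div}(a\nabla u)=f,\qquad u=g\ \text{ on }\Gamma_D,\qquad a\nabla u\cdot n=g_N\ \text{ on }\Gamma_N .$$
We write $\|\cdot\|_X$ for the $L^2(X)$ norm, omitting $X=\Omega$, and $H^1_D$ for the $H^1(\Omega)$ functions vanishing on $\Gamma_D$.

### Meshes

A mesh is a finite partition of $\Omega$, up to a null set, into connected Lipschitz domains $K$. Their Lipschitz constants play no role. Each $K$ has a diameter $h_K$ and a degree $p_K\ge1$. The matrix $a$ is symmetric, uniformly positive definite and constant on each element. For some $\tau\ge2$ we assume:

* **(M1)** For $x\in\bar K$ and $0<r\le h_K$, the set $K\cap B(x,r)$ contains a ball of radius $r/\tau$.
* **(M2)** $\mathcal H^{d-1}(\partial K\cap B(x,r))\le\tau r^{d-1}$ for all $x$ and $r$.
* **(M3)** If $\mathcal H^{d-1}(\partial K\cap\partial K')>0$, then $h_K\le\tau h_{K'}$ and $p_K\le\tau p_{K'}$.

We call $K$ *star-shaped* if it is star-shaped with respect to a ball $B(y_K,h_K/\tau)$. Shrinking this ball towards $x$ then gives (M1). Moreover $(x-y_K)\cdot n\ge h_K/\tau$ on $\partial K$. The divergence theorem, applied to $x-y_K$ times a cutoff, therefore gives (M2) with a constant $C(d)\tau$. So the meshes of [3] satisfy (M1)–(M3).

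The domain enters the upper bound through one number $\Lambda\ge1$. Put $Q=(0,1)^d$ and $S=[0,1]^{d-1}\times\{0\}$.

**(G)** For every $K$, $x\in\bar K$ and $0<r\le h_K$, there is a map $\Phi:\bar Q\to\bar\Omega$ such that $\Phi/r$ is $\Lambda$-bi-Lipschitz, the set $U=\Phi(Q)$ satisfies
$$\Omega\cap B(x,r/\Lambda)\subset U\subset\Omega\cap B(x,r),$$
and one of the following holds:
$$\text{(N)}\ \ \Gamma_D\cap B(x,r/\Lambda)=\emptyset,\qquad\qquad\text{(D)}\ \ \Gamma_D\cap B(x,r/\Lambda)\subset\Phi(S)\subset\Gamma_D .$$

This is not a restriction on the mesh. Suppose $(\Omega,\Gamma_D)$ is *regular* in the sense of Gröger [6]: locally, $(\bar\Omega,\Gamma_D)$ is bi-Lipschitz equivalent to a relatively open part of $\{y_1\ge0,\ y_d\ge0\}$ with Dirichlet part $\{y_d=0\}$. Intersecting small axis-parallel cubes with this model gives (G) for all meshes, with one $\Lambda$. In general, $\Lambda$ depends only on the geometry at scales below the local mesh size. Polygonal Dirichlet regions that touch at points are covered by Remark 7.

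### Method and estimator

Let $\Gamma_I=\Omega\cap\bigcup_K\partial K$ and $\Gamma=\Gamma_I\cup\Gamma_D$. On $\Gamma_I$, $[v]$ and $\{v\}$ are the jump and average, oriented by the normal $n$. On $\partial\Omega$, $[v]=\{v\}=v$. The broken and tangential gradients are $\nabla_h$ and $\nabla_T$. Let $V_h$ be the space of functions whose restriction to each $K$ lies in $\mathcal P_{p_K}$ (total degree). For $u_h\in V_h$ define
$$R_E=f+\operatorname{div}(a\nabla u_h)\quad\text{on each element},$$
and define the face residuals by the table below.

| | on $\Gamma_I$ | on $\Gamma_D$ | on $\Gamma_N$ |
|---|---|---|---|
| $R_N$ | $[a\nabla u_h]\cdot n$ | $0$ | $a\nabla u_h\cdot n-g_N$ |
| $R_J$ | $[u_h]$ | $u_h-g$ | $0$ |
| $R_T$ | $[\nabla_Tu_h]$ | $\nabla_T(u_h-g)$ | $0$ |

For $\xi$ elementwise in $H^1$, set
$$\begin{aligned}\mathcal R(\xi)&:=\int_\Omega (f\xi-a\nabla_hu_h\cdot\nabla_h\xi)+\int_{\Gamma_N}g_N\xi+\int_\Gamma\{a\nabla u_h\}\cdot n\,[\xi]\\&=\int_\Omega R_E\,\xi-\int_{\Gamma_I\cup\Gamma_N}R_N\{\xi\}.\end{aligned}\tag{1}$$
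The second line follows by integration by parts. The interior penalty method seeks $u_h\in V_h$ with
$$\mathcal R(v)=\int_\Gamma R_J\big(\sigma[v]-\vartheta\{a\nabla v\}\cdot n\big)\qquad\text{for all }v\in V_h.\tag{2}$$
Here $\vartheta\in[-1,1]$, and $\tau^{-1}\le\sigma h_K/p_K^2\le\tau$ on $\partial K\cap\Gamma$. The method of [3] is the case $\vartheta=1$.

Put $e=u-u_h$ and $|||e|||^2=\|a^{1/2}\nabla_he\|^2+\|\sigma^{1/2}[e]\|_\Gamma^2$. The estimator is $\eta^2=\sum_K\eta_K^2$, where
$$\rho_K^2=\frac{h_K^2}{p_K^2}\|R_E\|_K^2+\frac{h_K}{p_K}\|R_N\|_{\partial K}^2+\frac{h_K}{p_K^2}\|R_T\|_{\partial K}^2,$$
$$\eta_K^2=\rho_K^2+\frac{p_K^2}{h_K}\|R_J\|_{\partial K\cap\Gamma_I}^2+\frac{p_K^3}{h_K}\|R_J\|_{\partial K\cap\Gamma_D}^2 .$$

**Theorem 1 (reliability).** *Assume (M1)–(M3) and (G). Every solution of (2) satisfies*
$$|||u-u_h|||\le C\eta,$$
*where $C$ depends only on $d$, $\tau$, $\Lambda$ and the ellipticity bounds of $a$.*

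For fixed $p$, the triangle inequality turns this into the upper bound of [3].

### Lower bounds

For the lower bounds we add a standard assumption on the problem.

**(P)** $\Omega$ is partitioned into finitely many connected Lipschitz polytopes $\Omega_j$, with $a$ constant on each. Every element lies in one $\Omega_j$, and $\Gamma_D$ is a finite union of $(d-1)$-simplices.

Fix once and for all a conforming triangulation $\mathcal M$ of $\Omega$ that resolves the $\Omega_j$ and $\Gamma_D$. Its faces $\Sigma\subset\bigcup_j\partial\Omega_j$ are called *facets*. This triangulation describes the problem only, and the mesh need not refine it.

Let $\omega_K=\{y\in\Omega:\operatorname{dist}(y,K)<c_0h_K\}$, with $c_0$ from Lemma 4. With all infima taken over $q\in\mathcal P_{p_K}$, define
$$\begin{aligned}\operatorname{osc}_K^2={}&\frac{h_K^2}{p_K^2}\sum_j\inf_q\|f-q\|_{\omega_K\cap\Omega_j}^2+\frac{h_K}{p_K}\sum_{\Sigma\subset\bar\Gamma_N}\inf_q\|g_N-q\|_{\Sigma\cap\bar\omega_K}^2\\&+\frac{h_K}{p_K^2}\sum_{\Sigma\subset\Gamma_D}\inf_q\|\nabla_T(g-q)\|_{\Sigma\cap\bar\omega_K}^2 .\end{aligned}$$
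Put $\operatorname{osc}^2=\sum_K\operatorname{osc}_K^2$. For data that are smooth on each $\Omega_j$ and each facet, and uniform degree $p$, this gives $\operatorname{osc}=O(h^{p+1/2})$, just as for elementwise oscillation. Finally, put
$$\mathcal E_K=\|\nabla_he\|_{\omega_K}+\operatorname{osc}_K .$$

**Theorem 2 (efficiency).** *Assume also (P). There are constants $C$ and $\kappa\ge1$, depending only on the quantities in Theorem 1 and on $\mathcal M$, with the following properties.*

*(a) For every $u_h\in V_h$ and every element $K$,*
$$\rho_K\le Cp_K^{\kappa}\,\mathcal E_K .$$

*(b) Suppose the elements are star-shaped, $K\subset\Omega_j$, and $\operatorname{dist}(K,\partial\Omega_j)\ge c_0h_K$. Then every $u_h\in V_h$ satisfies*
$$\frac{h_K}{p_K^2}\|[\nabla u_h]\|_{\partial K}^2\le C\mathcal E_K^2\qquad\text{and}\qquad\rho_K\le Cp_K\,\mathcal E_K .$$

*(c) Suppose the elements are star-shaped and $u_h$ solves (2). With $\bar p=\max_Kp_K$,*
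$$\eta\le C\bar p^{\,\kappa+1/2}\big(\|\nabla_he\|+\operatorname{osc}\big).$$

Since $R_J=-[e]$ on $\Gamma$, the remaining part of $\eta_K$ is at most $Cp_K^{1/2}\|\sigma^{1/2}[e]\|_{\partial K\cap\Gamma}$. So (a) gives local efficiency of the whole estimator. The loss in (b) is no worse than the classical $p^{1+\varepsilon}$ on triangles [10].

**Proposition 3.** *There are two-element meshes of a rectangle, indexed by $\varepsilon\to0$, which are uniformly star-shaped and have boundary faces of length $1$, with the following property. For $a=I$, $p=2$, an elementwise constant $f$ and a facewise quadratic $g$, the symmetric method with a large enough fixed penalty gives*
$$|||e|||\le C\varepsilon^{3/2},\qquad\|R_N\|_{\Gamma_I}\ge c\varepsilon,\qquad\|R_T\|_{\Gamma_I}\ge c\varepsilon .$$

All oscillation terms of [3] vanish in this example.

I do not claim that $\kappa$ or the weight $p^3/h$ on $\Gamma_D$ is optimal, and I do not track the contrast of $a$. Below, $\lesssim$ and $\simeq$ hide constants with the dependence allowed in the theorem being proved.

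## 3. Two preliminary lemmas

Call $K'$ a *neighbour* of $K$ if $\operatorname{dist}(K,K')<c_0h_K$.

**Lemma 4.** *Let $N=\lceil(2\tau)^d\rceil$ and $c_0=\tau^{-N}/\Lambda$. For every neighbour $K'$ of $K$, the ratios $h_{K'}/h_K$ and $p_{K'}/p_K$ lie in $[\tau^{-N},\tau^N]$. Each element has boundedly many neighbours and is a neighbour of boundedly many elements. In particular, the sets $\omega_K$ have bounded overlap.*

*Proof.* An element of diameter at least $r$ that meets $B(x,r)$ contains a ball of radius $r/\tau$ inside $B(x,2r)$. Hence
$$\text{at most $N$ elements of diameter at least $r$ meet }B(x,r).\tag{3}$$
Take $x\in\bar K$, $r=\tau^{-N}h_K$, and $U$ from (G). Form a graph on the elements meeting $U$, joining two of them when their common boundary has positive measure. This graph is connected. Indeed, the indicator function of the union of a component has zero distributional gradient in the connected set $U$.

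By (M3), elements within graph distance $N$ of $K$ have diameter at least $r$. By (3), no element is at graph distance $N$ or more. This gives the ratio bounds. The remaining claims follow by comparing volumes, since $|K|\gtrsim h_K^d$. ∎

**Lemma 5.** *Let $\mu$ be a measure on a closed cube $Q'$ with $\mu(B(x,t))\lesssim t^{d-1}$ for all $x,t$. For $0<\varepsilon\le\operatorname{side}(Q')$ and smooth $\psi$,*
$$\int|\psi|^2d\mu\lesssim\varepsilon^{-1}\|\psi\|_{Q'}^2+\varepsilon\|\nabla\psi\|_{Q'}^2 .$$

*Proof.* By subdividing and scaling, it suffices to take the unit cube and $\varepsilon=1$. Let $\bar\psi$ be the mean of $\psi$. The standard potential estimate and Cauchy–Schwarz give
$$|\psi(x)-\bar\psi|^2\lesssim\Big(\int_{Q'}\frac{|\nabla\psi(y)|}{|x-y|^{d-1}}dy\Big)^2\lesssim\int_{Q'}\frac{|\nabla\psi(y)|^2}{|x-y|^{d-3/2}}dy .$$
Summing over dyadic shells gives $\int|x-y|^{3/2-d}d\mu(x)\lesssim1$. Now integrate in $x$. ∎

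By (M2) and density, the lemma applies to traces of $H^1(Q')$ functions on $\partial K$ whenever $K\subset Q'$.

## 4. Conforming recovery without an auxiliary mesh

Gluing local Helmholtz decompositions by a partition of unity is an idea of Dong and Ern [5], who work on vertex stars. We use patches that ignore the mesh and may be much smaller than the elements.

**Proposition 6.** *Assume (M1), (M2) and (G). Let $\ell:\bar\Omega\to(0,\infty)$ be $\frac12$-Lipschitz, with $\ell\le h_K$ on each $\bar K$. For every $u_h\in V_h$ there is $u_c\in H^1(\Omega)$ with $u_c=g$ on $\Gamma_D$ and*
$$\|\nabla_h(u_h-u_c)\|^2+\|\ell^{-1}(u_h-u_c)\|^2\le C(d,\tau,\Lambda)\int_\Gamma\big(\ell^{-1}R_J^2+\ell|R_T|^2\big).$$

*Proof.* Let $G\in H^1(\Omega)$ have trace $g$, and put $z=u_h-G$.

*Step 1: two consequences of Stokes' theorem.* Let $\Psi$ be Lipschitz on $\mathbb R^d$ with $\Psi=0$ on $\Gamma_N$, and let $Y_1,\dots,Y_{d-1}$ be $\Lambda$-Lipschitz. Then
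$$\begin{aligned}\Big|\int_\Omega\det\big(\nabla_h(z\Psi),\nabla Y_1,\dots,\nabla Y_{d-1}\big)\Big|&\le\Lambda^{d-1}\int_\Gamma|R_J||\Psi|,\\ \Big|\int_\Omega\det\big(\nabla_hz,\nabla\Psi,\nabla Y_1,\dots,\nabla Y_{d-2}\big)\Big|&\le\Lambda^{d-2}\int_\Gamma|R_T||\Psi|.\end{aligned}\tag{4}$$
To see this, first take smooth $\Psi$ and $Y_i$, with no boundary condition. Apply Stokes' theorem to $u_h$ on each element and to $G$ on $\Omega$. For $v=u_h|_K$ or $v=G$, the boundary integrands are
$$v\Psi\det(n,\nabla Y_1,\dots,\nabla Y_{d-1})\qquad\text{and}\qquad\Psi\det(\nabla_Tv,n,\nabla Y_1,\dots,\nabla Y_{d-2}).$$
On $\Gamma_I$ they combine into jumps. Hadamard's determinant inequality gives (4) with an additional integral over $\Gamma_N$.

For Lipschitz $\Psi$ and $Y_i$, mollify. The functions converge uniformly, and their gradients converge boundedly almost everywhere. The integral over $\Gamma_N$ tends to zero.

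*Step 2: pull-back to the cube.* Fix $x\in\bar\Omega$ and $r=\ell(x)$. Take $\Phi$ and $U$ from (G), and rescale so that $r=1$. Since $\ell\ge\frac12$ on $\bar U$, every element whose closure meets $\bar U$ has diameter at least $\frac12$. By (M1) there are boundedly many such elements. By (M2), the pull-back $\mu$ to $\bar Q$ of the surface measure on $\Gamma\cap\bar U$ satisfies the hypothesis of Lemma 5.

Put $\hat z=z\circ\Phi$ and $A=D\Phi^\top(\nabla_hz)\circ\Phi$. Call every face of $Q$ *free*, except for $S$ in case (D).

Let $\psi$ be Lipschitz on $\bar Q$ and zero on the free faces. Then $\Psi=\psi\circ\Phi^{-1}$ vanishes on $\partial U\cap\Omega$. Its extension by zero is therefore Lipschitz on $\bar\Omega$, and it vanishes on $\Gamma_N$. Use $\Psi$ in (4), taking for the $Y_i$ Lipschitz extensions of components of $\Phi^{-1}$. The Jacobian of $\Phi$ has constant sign almost everywhere, so a change of variables gives, for all $i\ne j$,
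$$\begin{aligned}\Big|\int_Q(A_i\psi+\hat z\,\partial_i\psi)\Big|&\lesssim\int|R_J\circ\Phi||\psi|\,d\mu,\\ \Big|\int_Q(A_i\partial_j\psi-A_j\partial_i\psi)\Big|&\lesssim\int|R_T\circ\Phi||\psi|\,d\mu .\end{aligned}\tag{5}$$
In the first line it is enough that $\psi$ vanishes on the free faces normal to $e_i$. In the second it is enough that $\psi$ vanishes on those normal to $e_i$ or $e_j$. Indeed, we may multiply $\psi$ by cutoffs in the other variables, which are not differentiated, and let these cutoffs increase to $1$.

*Step 3: Fourier series.* Extend $\hat z$ to the torus $\mathbb T=(\mathbb R/4\mathbb Z)^d$ by even reflection across the free faces, and by odd reflection across $S$ in case (D). Extend $A$ with the symmetries that $\nabla\hat z$ would have.

Let $\psi$ be smooth on $\mathbb T$. Each integral on the left of (5), taken over $\mathbb T$, equals the same integral over $Q$ with $\psi$ replaced by a signed sum of $4^d$ reflections of $\psi$. This sum is odd across each free face normal to a differentiated direction, so it vanishes there. Hence (5) and Lemma 5 give
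$$\|A-\nabla\hat z\|_{H^{-1}(\mathbb T)}\lesssim\|R_J\|_{\Gamma\cap\bar U},\qquad\|\partial_iA_j-\partial_jA_i\|_{H^{-1}(\mathbb T)}\lesssim\|R_T\|_{\Gamma\cap\bar U}.$$
Also $A$ has mean zero, because $A_i$ is odd across $\{y_i=1\}$.

Denote Fourier coefficients by $A(k)$ and $\hat z(k)$, with $k\in\frac\pi2\mathbb Z^d$. Define $\zeta\in H^1(\mathbb T)$ by $\zeta(0)=\hat z(0)$ and $\zeta(k)=-\mathrm i\,k\cdot A(k)/|k|^2$ for $k\neq0$. Then, for $k\ne0$,
$$|A(k)-\mathrm ik\zeta(k)|=\frac{|k\wedge A(k)|}{|k|},\qquad|\hat z(k)-\zeta(k)|\le\frac{|A(k)-\mathrm ik\hat z(k)|}{|k|}.$$
The construction commutes with reflections, so $\zeta$ has the symmetries of $\hat z$. In case (D) it therefore vanishes on $S$.

Set $u_x=G+\zeta\circ\Phi^{-1}\in H^1(U)$. Then $u_x=g$ on $\Gamma_D\cap B(x,r/\Lambda)$. Parseval's identity and scaling give
$$\|\nabla_h(u_h-u_x)\|_U^2+r^{-2}\|u_h-u_x\|_U^2\lesssim r\|R_T\|_{\Gamma\cap\bar U}^2+r^{-1}\|R_J\|_{\Gamma\cap\bar U}^2.\tag{6}$$

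*Step 4: gluing.* Choose a maximal family of points $x_i\in\bar\Omega$ for which the balls $B(x_i,\ell_i/(10\Lambda))$ are disjoint, where $\ell_i=\ell(x_i)$. Because $\ell$ is $\frac12$-Lipschitz, the balls $B(x_i,\ell_i/(2\Lambda))$ cover $\bar\Omega$. Moreover, the sets $\bar\Omega\cap\bar B(x_i,\ell_i)$ have bounded overlap, and $\ell\simeq\ell_i$ on each.

Take a partition of unity $\chi_i$ on $\bar\Omega$, supported in $B(x_i,\ell_i/\Lambda)$, with $|\nabla\chi_i|\lesssim1/\ell_i$. Put $u_c=\sum_i\chi_iu_{x_i}$. Then $u_h-u_c=\sum_i\chi_i(u_h-u_{x_i})$, and summing (6) proves the claim. ∎

We use Proposition 6 with
$$\ell(x)=\tfrac12\min_K\big(h_K/p_K^2+\operatorname{dist}(x,K)\big).\tag{7}$$
By Lemma 4, $\ell\simeq h_K/p_K^2$ on $\bar K$.

**Remark 7.** Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron and $\Gamma_D$ a finite union of polygons. Regularity can fail on a finite set $Z$, where several sectors of $\Gamma_D$ touch. Theorems 1 and 2 remain true, with constants depending on $(\Omega,\Gamma_D)$.

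Indeed, the alternative (N)/(D) is used only in Proposition 6. Multiply a smooth partition of unity by angular cutoffs that separate the sectors. This gives finitely many regular pieces $\Gamma^i\subset\Gamma_D$ and bounded functions $\chi_i$ with
$$\textstyle\sum_i\chi_i=1,\qquad\chi_i=0\text{ on }\Gamma_D\setminus\Gamma^i,\qquad|\nabla\chi_i|\lesssim1/\operatorname{dist}(\cdot,Z).$$
By Hardy's inequality, each $\chi_i$ is a bounded multiplier on $H^1(\Omega)$. Let $u_c^i$ be the recovery for $(\Omega,\Gamma^i)$. Then $u_c=\sum_i\chi_iu_c^i=u_c^1+\sum_i\chi_i(u_c^i-u_c^1)$ satisfies the conclusion of Proposition 6.

## 5. Proof of the upper bound

The space $V_h$ need not contain a useful conforming subspace. Elementwise approximation alone would lead to the weight $p^3/h$ on all faces. We avoid this with an interpolant whose jumps are smaller than its boundary errors. It adapts the partition-of-unity construction of Melenk [9].

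**Lemma 8.** *For every $\varphi\in H^1(\Omega)$ there is $\varphi_h\in V_h$ with*
$$\sum_K\Big(\frac{p_K^2}{h_K^2}\|\varphi-\varphi_h\|_K^2+\frac{p_K}{h_K}\|\varphi-\varphi_h\|_{\partial K}^2+\frac{h_K}{p_K^2}\|\nabla\varphi_h\|_{\partial K}^2+\frac{p_K^2}{h_K}\|[\varphi_h]\|_{\partial K\cap\Gamma_I}^2\Big)\lesssim\|\nabla\varphi\|^2 .$$

*Proof.* Put $D_K=\|\nabla\varphi\|_{\omega_K}$ and $c_1=c_0/(4\Lambda)$. We write $h$ and $p$ for local values, which are comparable among neighbours by Lemma 4.

*Step 1: local extensions.* Let $r=c_0h_K$. Take a maximal $r/(4\Lambda)$-separated set $\{x_i\}\subset\bar K$, and let $U_i\subset\omega_K$ be given by (G). There are boundedly many of these sets. If $B(x_i,r/(2\Lambda))$ and $B(x_j,r/(2\Lambda))$ meet in $\bar K$, then $U_i\cap U_j$ contains a ball of radius $\gtrsim h$ by (M1). Since $\bar K$ is connected, the Poincaré inequalities on the $U_i$ give one constant $m_K$ with $\|\varphi-m_K\|_{U_i}\lesssim hD_K$ for all $i$.

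By Jones' theorem [8], a $\Lambda$-bi-Lipschitz image of the unit cube has an $H^1$ extension operator of norm at most $C(d,\Lambda)$. Extend $\varphi-m_K$ from each $U_i$, and glue the extensions with cutoffs supported in $B(x_i,r/\Lambda)$. Adding back $m_K$ gives a function $\varphi_K$ on $\mathbb R^d$ with
$$\varphi_K=\varphi\ \text{ on }\Omega\cap\{\operatorname{dist}(\cdot,K)<c_1h_K\},\qquad h^{-1}\|\varphi_K-m_K\|_{\mathbb R^d}+\|\nabla\varphi_K\|_{\mathbb R^d}\lesssim D_K .$$

Let $Q_K$ be a cube of side $\simeq h$ containing all neighbours $T$ of $K$. Polynomial approximation on cubes [1, 9] gives a polynomial $\pi_K$ of degree at most $\min_T\lfloor p_T/2\rfloor$ with
$$\frac ph\|\varphi_K-\pi_K\|_{Q_K}+\|\nabla\pi_K\|_{Q_K}\lesssim D_K.\tag{8}$$
Apply Lemma 5 to $\varphi_K-\pi_K$ with $\varepsilon=h/p$. Apply it also to $\nabla\pi_K$ with $\varepsilon=h/p^2$, using Markov's inequality on $Q_K$. For every neighbour $T$ this yields
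$$\frac ph\|\varphi_K-\pi_K\|_{\partial T}^2+\frac h{p^2}\|\nabla\pi_K\|_{\partial T}^2\lesssim D_K^2.\tag{9}$$

*Step 2: a smooth approximation.* Choose smooth cutoffs $\zeta_K$ equal to $1$ on $\bar K$ and supported in $\{\operatorname{dist}(\cdot,K)<c_1h_K/2\}$. Order the elements and put $\chi_K=\zeta_K\prod_{K'<K}(1-\zeta_{K'})$. These functions sum to $1$ on $\bar\Omega$, and $|\nabla^k\chi_K|\le C_kh^{-k}$ by Lemma 4. Let $\varphi_*=\sum_K\chi_K\pi_K$, which is smooth.

Fix an element $T$. From now on, sums run over the boundedly many $K$ for which $\operatorname{supp}\chi_K$ meets $\bar T$. Put $D=D_T+\sum_KD_K$. On $\bar T$ we have $\varphi-\varphi_*=\sum_K\chi_K(\varphi_K-\pi_K)$. So (8) and (9) give
$$\frac{p^2}{h^2}\|\varphi-\varphi_*\|_T^2+\frac ph\|\varphi-\varphi_*\|_{\partial T}^2\lesssim D^2 .$$

*Step 3: polynomial cutoffs.* For each such $K$, (M1) gives a ball in $T$ of radius $\gtrsim h$ on which $\varphi_K=\varphi=\varphi_T$. Thus $|m_K-m_T|\lesssim h^{1-d/2}D$. With (8) and Lemma 5 we obtain
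$$h^{-1}\|\pi_K-m_T\|_T+h^{-1/2}\|\pi_K-m_T\|_{\partial T}\lesssim D .$$
Jackson's theorem on $Q_T$, with simultaneous approximation of the gradient, gives $\chi_{K,T}\in\mathcal P_{\lfloor p_T/2\rfloor}$ with $|\chi_K-\chi_{K,T}|\lesssim1/p$ and $|\nabla\chi_{K,T}|\lesssim1/h$. Define
$$\varphi_h|_T=m_T+\sum_K\chi_{K,T}(\pi_K-m_T)\in\mathcal P_{p_T}.$$
On $\bar T$ we have $\varphi_h-\varphi_*=\sum_K(\chi_{K,T}-\chi_K)(\pi_K-m_T)$. Therefore
$$\frac{p^2}{h^2}\|\varphi_h-\varphi_*\|_T^2+\frac{p^2}h\|\varphi_h-\varphi_*\|_{\partial T}^2\lesssim D^2 .$$
This also controls the jumps, since $[\varphi_h]=[\varphi_h-\varphi_*]$ on $\Gamma_I$. The product rule and (9) give $hp^{-2}\|\nabla\varphi_h\|_{\partial T}^2\lesssim D^2$. Summing over $T$ and using Lemma 4 completes the proof. ∎

**Proof of Theorem 1.** Proposition 6 with the choice (7) gives $u_c$ with $\|\nabla_h(u_h-u_c)\|\lesssim\eta$. Put $\varphi=u-u_c\in H_D^1$, and take $\varphi_h$ from Lemma 8. By (1) and (2),
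$$\int_\Omega a\nabla_he\cdot\nabla\varphi=\mathcal R(\varphi)=\mathcal R(\varphi-\varphi_h)+\int_\Gamma R_J\big(\sigma[\varphi_h]-\vartheta\{a\nabla\varphi_h\}\cdot n\big).$$
On $\Gamma_D$ we have $[\varphi_h]=\varphi_h-\varphi$. The second line of (1), Cauchy–Schwarz and Lemma 8 therefore bound the right-hand side by $C\eta\|\nabla\varphi\|$.

Since $e=\varphi+(u_c-u_h)$, it follows that $\|\nabla_he\|^2\lesssim\eta(\|\nabla_he\|+\eta)$. Hence $\|\nabla_he\|\lesssim\eta$. Finally, $\|\sigma^{1/2}[e]\|_\Gamma=\|\sigma^{1/2}R_J\|_\Gamma\lesssim\eta$. ∎

## 6. Rigidity of piecewise polynomial approximations

We show that if a piecewise polynomial approximates a harmonic function, then its nearby pieces are close to each other *as polynomials*, whatever their interfaces look like.

Let $L=\operatorname{div}(a\nabla\,\cdot)$ with $a$ constant. For $y\in\mathbb R^d$, let $\mathbb B(y,r)$ be the ball in $\mathbb C^d$. For a real ball $b$, put $\langle F\rangle_b=|b|^{-1/2}\|F\|_b$. We need two classical facts, whose proofs we recall.

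**(A) Analyticity.** *There is $\beta\in(0,1)$ with the following property. If $LF=q$ in $B(y,s)$ and $q$ is a polynomial of any degree, then $F$ extends holomorphically to $\mathbb B(y,\beta s)$, and*
$$\sup_{\mathbb B(y,\beta s)}|F|\lesssim\langle F\rangle_{B(y,s)}+s^2\sup_{\mathbb B(y,s)}|q| .$$

After an affine change of variables, $L=\Delta$ and $y=0$. Let $I$ denote integration from $0$ in the first variable, and let $\Delta'$ be the Laplacian in the others. The polynomial $Z=\sum_k(-1)^kI^{2k+2}(\Delta')^kq$ solves $\Delta Z=q$. By Cauchy's estimates, its $k$-th term is at most $C2^{-k}s^2\sup|q|$ on a fixed smaller complex ball. The harmonic function $F-Z$ extends by Poisson's formula.

**(T) Three-ball inequality.** *For $c\in(0,1]$ there are $C$ and $\theta\in(0,1)$, depending on $c$ and $d$, with the following property. Let $F$ be holomorphic on $\mathbb B(y,4s)$ with $|F|\le H$. If $b\subset B(y,s)$ is a real ball of radius at least $cs$, then*
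$$\sup_{\mathbb B(y,s)}|F|\le C\langle F\rangle_b^\theta H^{1-\theta}.$$

Normalise $s=H=1$, and let $y'$ be the centre of $b$. Legendre expansion on an inscribed cube gives $C_d\ge2$ with $\sup_{\mathbb B(y',t)}|q|\le C_d^{m+1}\langle q\rangle_{B(y',t)}$ for $q\in\mathcal P_m$. Take $t=\min(c,C_d^{-2})$. The Taylor polynomial of degree $m$ at $y'$ differs from $F$ by at most $2t^{m+1}$ on $\mathbb B(y',t)$. Hence
$$\sup_{\mathbb B(y',t)}|F|\lesssim\inf_{m\ge0}\big(C_d^{m}\langle F\rangle_b+C_d^{-m}\big)\lesssim\langle F\rangle_b^{1/2}.$$
Now apply Hadamard's three-circle theorem, with radii $t<2<3$, on each complex line through $y'$.

**Lemma 9 (rigidity).** *Let $D$ be one of the $\Omega_j$, and let $x\in\bar D$. Suppose all elements meeting $B(x,R)$ have diameter at least $R$. Let $Lw=0$ in $D\cap B(x,R)$. On each element $K\subset D$ meeting $B(x,R)$, let $v$ equal a polynomial $v_K\in\mathcal P_m$, where $m\ge1$. Suppose $E>0$ satisfies*
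$$\|\nabla_h(w-v)\|_{D\cap B(x,R)}\le R^{d/2}E .$$
*For $r\le R$, let $\mathcal T(r)$ be the set of elements of $D$ meeting $B(x,r)$, and put*
$$W(r)=\max_{K,K'\in\mathcal T(r)}\ \sup_{\mathbb B(x,r)}\big(|\nabla(v_K-v_{K'})|+r|Lv_K|\big).$$
*There are constants $c,C,\alpha>0$, depending only on $d$, $\tau$, $D$ and the ellipticity bounds, such that*
$$W(cR)\le C^mE\qquad\text{and}\qquad W(cRm^{-\alpha})\le Cm^{\alpha d/2}E.\tag{10}$$

*Proof.* Put $E(r)=(R/r)^{d/2}E$.

*Step 1: an inequality independent of the degree.* We claim that there are $M\ge8$ and $\theta\in(0,1)$ such that
$$W(r/M)\lesssim E(r)^\theta\big(E(r)+W(r)\big)^{1-\theta}\qquad(0<r\le R).\tag{11}$$

Let $r'=r/M$ and $K,K'\in\mathcal T(r')$. By (M1), these elements contain balls $b,b'\subset B(x,2r')$ of radius $r'/\tau$. A bounded Lipschitz domain is a uniform domain. So the centres of $b$ and $b'$ are joined by a curve of length at most $C_1r'$ whose $s$-neighbourhood lies in $D$, where $s=c_2r'\le r'/\tau$. Here $C_1$ and $c_2$ depend only on $D$ and $\tau$. Fix $M=2(C_1+4)$. The neighbourhood then lies in $B(x,r/2)$.

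Put $F=\nabla(w-v_K)$ and $H=E(r)+W(r)$. On any $K''\in\mathcal T(r)$ we have $F=\nabla_h(w-v)+\nabla(v_{K''}-v_K)$. Hence $\langle F\rangle_{B(y,s)}\lesssim H$ for each $y$ on the curve. By Cauchy's estimate, $LF=-\nabla Lv_K$ is bounded by $CW(r)/r^2$ on $\mathbb B(x,r/2)$. So (A) gives
$$\sup_{\mathbb B(y,\beta s)}|F|\lesssim E(r)+W(r).\tag{12}$$

Let $s'=\beta s/4$. Choose points $y_0,\dots,y_J$ along the curve, from the centre of $b$ to the centre of $b'$, with steps at most $s'/2$ and $J\lesssim1$. Since $B(y_0,s')\subset K$, we have $\langle F\rangle_{B(y_0,s')}\lesssim E(r)$. Apply (T) successively at $y_0,\dots,y_J$, using $B(y_{i+1},s'/2)\subset B(y_i,s')$. For a fixed $\theta_1>0$, this gives
$$\sup_{\mathbb B(y_i,s')}|F|\lesssim\delta:=E(r)^{\theta_1}H^{1-\theta_1}\qquad(0\le i\le J).$$

At the start of the curve, $Lv_K=-\operatorname{div}(aF)$ gives $r'|Lv_K|\lesssim\delta$ on $B(y_0,s'/2)$. At its end, $\nabla(v_{K'}-v_K)=F-\nabla(w-v_{K'})$ gives $\langle\nabla(v_{K'}-v_K)\rangle_{B(y_J,s')}\lesssim\delta$.

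The polynomials $r'Lv_K$ and $\nabla(v_{K'}-v_K)$ are bounded by $H$ on $\mathbb B(x,8r')$. Apply (T) to them, with centre $x$ and radius $2r'$. This proves (11).

*Step 2: an exponential bound.* Put $r_k=RM^{-k}$ and $X_k=1+W(r_k)/E(r_k)$. The sets $\mathcal T(r_k)$ decrease, and by (3) they have at most $N$ members. So $\mathcal T(r_{k_0})=\mathcal T(r_{k_0+1})$ for some $k_0\le N$.

The supremum of a polynomial of degree $i$ over a complex ball grows by a factor of at most $M^i$ when the radius is multiplied by $M$. Hence $W(r_{k_0})\le M^mW(r_{k_0+1})$. Together with (11), this gives $X_{k_0}\lesssim M^mX_{k_0}^{1-\theta}$, and so
$$\log X_{k_0}\lesssim m .$$
Since $W$ is increasing, the first bound in (10) follows with $c=M^{-N-1}$.

*Step 3: a polynomial bound.* We have $E(r_{k+1})\ge E(r_k)$, so (11) gives $\log X_{k+1}\le C+(1-\theta)\log X_k$. Consequently
$$\log X_{k_0+i}\le C/\theta+Cm(1-\theta)^i .$$
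Take $i=\lceil\log m/|\log(1-\theta)|\rceil$. Then $X_{k_0+i}\lesssim1$ and $r_{k_0+i}\ge cRm^{-\alpha}$, where $\alpha=\log M/|\log(1-\theta)|$. Therefore $W(cRm^{-\alpha})\lesssim E(r_{k_0+i})\lesssim m^{\alpha d/2}E$. ∎

## 7. Proof of Theorem 2

Fix $K$ and rescale so that $h_K=1$. Write $p=p_K$ and $\mathcal E=\mathcal E_K$. For an element $T$, let $u_T$ be the polynomial on $\mathbb R^d$ that equals $u_h$ on $T$.

For each $\Omega_j$ meeting $\omega_K$, let $f_j$ be the $L^2(\omega_K\cap\Omega_j)$ projection of $f$ onto $\mathcal P_p$. Choose $q_j\in\mathcal P_{p+2}$ with $-Lq_j=f_j$. Let $z_j\in H_0^1(\omega_K\cap\Omega_j)$ solve $-Lz_j=f-f_j$. Extend $z_j$ by zero and approximate it on a cube, as in (8). Since $f-f_j$ is orthogonal to $\mathcal P_p$, we get
$$\|\nabla z_j\|\lesssim p^{-1}\|f-f_j\|_{\omega_K\cap\Omega_j}\le\mathcal E .$$
Set $w=u-z_j-q_j$ and $v=u_h-q_j$. Then
$$Lw=0,\qquad\|\nabla_h(w-v)\|_{\omega_K\cap\Omega_j}\lesssim\mathcal E,\qquad v_T-v_{T'}=u_T-u_{T'},\qquad Lv_T=f_j+Lu_T .$$
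By Lemma 4, Lemma 9 applies at every $x\in\bar K\cap\bar\Omega_j$, with $R=c_0$, $m\simeq p$ and $E\simeq\mathcal E$. (If $\mathcal E=0$, let $E\downarrow0$.)

### Part (a)

Write $X\preceq Y$ if $X\le Cp^CY$. The second bound in (10) gives a radius $r\le c_0$, with $r^{-1}\preceq1$, for which the following holds. If $x\in\bar K\cap\bar\Omega_j$ and the elements $T,T'\subset\Omega_j$ meet $B(x,r)$, then
$$|\nabla(u_T-u_{T'})|+|f_j+Lu_T|\preceq\mathcal E\quad\text{on }B(x,r).\tag{13}$$
Since $|K|+\mathcal H^{d-1}(\partial K)\lesssim1$, integration bounds $\|R_E\|_K$. It also bounds the norms of $R_N$ and $R_T$ on the part of $\partial K$ that lies in no facet.

It remains to treat the facets. By (13), if $x\in\bar K\cap\bar T$ and $T\subset\Omega_j$, then
$$\|\nabla(u-u_T)\|_{\Omega_j\cap B(x,r)}+\|f+Lu_T\|_{\Omega_j\cap B(x,r)}\preceq\mathcal E.\tag{14}$$
So a single polynomial approximates $u$ on all of $\Omega_j\cap B(x,r)$. This lets us use the classical bubble argument [12] on simplices that ignore the mesh.

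Let $x\in\partial K$ lie in the relative interior of a facet $\Sigma$. Suppose first that $\Sigma$ separates two subdomains, and let $K'$ be the element on the other side at $x$. Shrink the two simplices of $\mathcal M$ adjacent to $\Sigma$ towards $x$. This gives shape-regular simplices $\triangle_K,\triangle_{K'}\subset B(x,r)$ of size $\simeq r$, with a common face $\Sigma_x\ni x$.

Let $q$ be a polynomial of degree $\lesssim p$ on $\Sigma_x$. Extend it to each simplex by composing it with an affine retraction onto $\Sigma_x$. Multiply by the barycentric coordinates of the $d$ vertices of $\Sigma_x$, and call the result $\psi$. Markov's inequality gives
$$\|\psi\|_{H^1(\triangle_K\cup\triangle_{K'})}\preceq\sup_{\Sigma_x}|q|,\qquad\sup_{\Sigma_x}|q|^2\preceq\int_{\Sigma_x}q\psi.\tag{15}$$
For the second bound, note that $|q|\ge\frac12\sup|q|$ on a ball in $\Sigma_x$ of radius $\gtrsim r/p^2$. On the concentric ball of half the radius, each barycentric coordinate is $\gtrsim p^{-2}$.

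Let $n$ be the normal to $\Sigma$ pointing out of $\triangle_K$. For $q=(a|_K\nabla u_K-a|_{K'}\nabla u_{K'})\cdot n$, the equation for $u$ gives
$$\int_{\Sigma_x}q\psi=\sum_{T=K,K'}\int_{\triangle_T}\big(a\nabla(u_T-u)\cdot\nabla\psi+(f+Lu_T)\psi\big).$$
For $q=\partial_t(u_K-u_{K'})$, where $t$ is a unit tangent vector of $\Sigma$, integration by parts gives
$$\int_{\Sigma_x}q\psi=\sum_{T=K,K'}\int_{\triangle_T}\big(\partial_t(u_T-u)\,\partial_n\psi-\partial_n(u_T-u)\,\partial_t\psi\big).$$
In both cases, (14) and (15) yield $|q(x)|\preceq\mathcal E$.

If $\Sigma\subset\partial\Omega$, use only $\triangle_K$. Take $q=a\nabla u_K\cdot n-\bar g_N$ on a Neumann facet and $q=\partial_t(u_K-\bar g)$ on a Dirichlet facet. Here $\bar g_N$ and $\bar g$ are the minimisers in $\operatorname{osc}_K$. The corresponding identity acquires the term $\int_{\Sigma_x}(g_N-\bar g_N)\psi$ or $\int_{\Sigma_x}\partial_t(g-\bar g)\psi$. This term is $\preceq\mathcal E\sup|q|$, so again $|q(x)|\preceq\mathcal E$.

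Integrating over $x\in\partial K$ and adding the data oscillation proves (a).

### Part (b)

Let $x\in\partial K\cap\partial T$, where $T=K$ is allowed, and put $F_T=\nabla(w-v_T)$. Now $B(x,c_0)\subset\Omega_j$. As in (12), the first bound in (10) and (A) show that $F_T$ is holomorphic on a ball $\mathbb B(x,c_3)$ of fixed radius, with $|F_T|\le C^p\mathcal E$ there.

Hence, for a fixed small $t\in(0,\frac12]$, the function
$$\phi_x(\lambda)=F_T\big(x+\lambda t(y_T-x)\big)$$
is holomorphic and bounded by $C^p\mathcal E$ for $|\lambda|<4$. Its Taylor polynomial of a suitable degree $k\lesssim p$ approximates it within $\mathcal E$ on $[0,1]$. Polynomials of degree $k$ satisfy $|q(0)|^2\le(k+1)^2\int_0^1|q|^2$. Therefore
$$|F_T(x)|^2\lesssim p^2\Big(\int_0^1|\phi_x(\lambda)|^2d\lambda+\mathcal E^2\Big).$$
The map $(x,\lambda)\mapsto x+\lambda t(y_T-x)$ is injective from $(\partial K\cap\partial T)\times(0,1)$ into $T\cap\omega_K$. Its Jacobian is $t(1-\lambda t)^{d-1}(x-y_T)\cdot n_T\gtrsim1$. Integrating in $x$ gives $\|F_T\|_{\partial K\cap\partial T}^2\lesssim p^2\mathcal E^2$. Since $[\nabla u_h]=\pm(F_K-F_T)$, the first claim of (b) follows.

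For the element residual, put $q=Lv_K\in\mathcal P_p$. For each $y\in B(y_K,1/\tau)$, the one-dimensional weighted Markov inequality along rays from $y$ gives $\|(\cdot-y)\cdot\nabla q\|_K\lesssim p^2\|q\|_K$. Taking differences in $y$ gives $\|\nabla q\|_K\lesssim p^2\|q\|_K$.

Let $b_K$ be the function that is affine along rays from $y_K$, equals $1$ at $y_K$, and vanishes on $\partial K$. This is the element bubble of [3], and $|\nabla b_K|\le\tau$. Put $\chi=\min(1,C_2p^2b_K)$. For $C_2$ large, the one-dimensional Nikolskii inequality along rays gives $\|q\|_K^2\le2\int_K\chi q^2$. Hence
$$\|q\|_K^2\le2\int_Ka\nabla(w-v_K)\cdot\nabla(\chi q)\lesssim p^2\mathcal E\|q\|_K .$$
Since $R_E=q+(f-f_j)$, we get $p^{-1}\|R_E\|_K\lesssim p\,\mathcal E$. This proves (b).

### Part (c)

Return to the original scale. Put $X=\|\nabla_he\|$, $J=\|\sigma^{1/2}[e]\|_\Gamma$ and $\rho^2=\sum_K\rho_K^2$. Star-shaped elements satisfy the Poincaré inequality with constant $Ch_K$, and the trace inequality
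$$\|\xi\|_{\partial K}^2\lesssim\varepsilon^{-1}\|\xi\|_K^2+\varepsilon\|\nabla\xi\|_K^2\qquad(0<\varepsilon\le h_K);$$
see [2] and [3, §2.3].

Let $z$ be the elementwise mean of $e$. Then
$$\|\sigma^{1/2}[e-z]\|_\Gamma\lesssim\bar pX,\qquad Z:=\|\sigma^{1/2}[z]\|_\Gamma\lesssim J+\bar pX .$$
Apply Proposition 6 to $z$, with $g=0$ and $\ell$ from (7). The tangential jumps of $z$ vanish, so we obtain $z_c\in H_D^1$ with $\|\nabla z_c\|+\|\ell^{-1}(z-z_c)\|\lesssim Z$.

Test (2) with $z$. By (1) and the trace inequality with $\varepsilon=h_K/p_K$,
$$\Big|\int_\Gamma\sigma[e][z]\Big|=|\mathcal R(z)|\le\Big|\int_\Omega a\nabla_he\cdot\nabla z_c\Big|+|\mathcal R(z-z_c)|\lesssim(X+\rho)Z .$$
Thus $J^2\lesssim\bar pXJ+(X+\rho)(J+\bar pX)$, and so $J\lesssim\bar pX+\rho$. Finally, $\eta\lesssim\rho+\bar p^{1/2}J$, and part (a) with Lemma 4 gives $\rho\lesssim\bar p^{\,\kappa}(X+\operatorname{osc})$. This proves (c). ∎

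## 8. Proof of Proposition 3

Let $\Omega=(-1,1)\times(0,1)$, $\Gamma_D=\partial\Omega$ and $1/\varepsilon\in\mathbb N$. Let $\gamma$ be an odd $\varepsilon$-periodic triangular wave with slopes $\pm\frac14$. It has mean zero and amplitude $\varepsilon/16$. Define
$$K_\pm=\{(x,y)\in\Omega:\ \pm(x-\gamma(y))>0\}.$$
Each $K_\pm$ is star-shaped with respect to the disc of radius $\frac14$ centred at $(\pm\frac34,\frac12)$, and all boundary faces have length $1$. For a large enough penalty, the symmetric method is coercive uniformly in $\varepsilon$ [2, 3].

Put $U=\frac12\max(x,0)^2$, $g=U|_{\partial\Omega}$ and $f=-\mathbf 1_{K_+}$. Let $v_h=\frac12x^2\,\mathbf 1_{K_+}\in V_h$, which equals $g$ on $\partial\Omega$. We compare $u$, $U$, $v_h$ and $u_h$ in turn.

First, $u-U\in H_0^1(\Omega)$ solves $-\Delta(u-U)=\mathbf 1_{\{x>0\}}-\mathbf 1_{K_+}$. The right-hand side has $L^2$ norm $\lesssim\varepsilon^{1/2}$. It is supported in the squares $(-\frac\varepsilon2,\frac\varepsilon2)\times(k\varepsilon,(k+1)\varepsilon)$ and has mean zero on each. Poincaré's inequality on these squares gives $|||u-U|||\lesssim\varepsilon^{3/2}$.

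Second, $\nabla_h(U-v_h)$ is $O(\varepsilon)$ on a set of area $O(\varepsilon)$ and vanishes elsewhere. Also $[v_h]=O(\varepsilon^2)$ on $\Gamma_I$. So $|||U-v_h|||\lesssim\varepsilon^{3/2}$.

Third, each $K_\pm$ contains a fixed rectangle adjacent to $\Gamma_D$. Hence the two quadratic polynomials making up any $w_h\in V_h$ have $W^{1,\infty}(\Omega)$ norms $\lesssim|||w_h|||$. The element residual of $v_h$ vanishes. So the defect of $v_h$ in (2), tested with $w_h$, is at most
$$\Big|\int_0^1\gamma(y)\,\{w_h\}(\gamma(y),y)\,dy\Big|+C\varepsilon^2|||w_h|||\lesssim\varepsilon^2|||w_h||| .$$
The last step uses that $\gamma$ has mean zero on each period. Coercivity gives $|||u_h-v_h|||\lesssim\varepsilon^2$.

Together these three estimates give $|||u-u_h|||\lesssim\varepsilon^{3/2}$.

On $\Gamma_I$, the normal and tangential jumps of $\nabla v_h$ have moduli $4|\gamma|/\sqrt{17}$ and $|\gamma|/\sqrt{17}$. Both have $L^2$ norm $\simeq\varepsilon$. The corresponding jumps for $u_h$ differ from them by $O(\varepsilon^2)$. Thus $\|R_N\|_{\Gamma_I}\gtrsim\varepsilon$ and $\|R_T\|_{\Gamma_I}\gtrsim\varepsilon$ for small $\varepsilon$. ∎
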